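\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, latexsym}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Computing the Width in Three Dimensions, and Related Problems, in $O^*(n^{4/3})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give faster algorithms for three classical problems in geometric optimization:
(i) Compute the \emph{width} of a set of $n$ points in $\reals^3$.
(ii) Compute an \emph{annulus of minimum width} that contains $n$ given points in the plane.
(iii) Compute the \emph{biggest stick}, that is, the longest segment, inside a simple $n$-gon.
Agarwal and Sharir (1996) solved all three in $O^*(n^{3/2})$ expected time, where
$O^*(\cdot)$ suppresses a factor $n^\eps$ for an arbitrarily small $\eps>0$. To our
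knowledge, the exponent $3/2$ has not been lowered since for any of them.

We solve each problem in $O^*(n^{4/3})$ expected time. We also compute the penetration
depth of two convex polytopes in $\reals^3$, of sizes $m$ and $n$, in
$O^*(m^{2/3}n^{2/3}+m+n)$ expected time.

All these results come from a procedure that locates $m$ points with respect to the lower
envelope of $n$ suitably ordered ruled surfaces in $\reals^4$, in $O^*(n^2+m)$ expected
time. It applies the distinction between narrow and wide objects in a polynomial partition,
which Ezra and Sharir used for intersection searching amid tetrahedra in four dimensions.
Our surfaces, unlike tetrahedra, have no 2-faces on which to base that distinction. We
create such faces by assembling the surfaces into convex chains.
\end{abstract}

%-------------------------------------------
\section{Introduction}

This paper concerns several optimization problems whose optimum is attained at a vertex of
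the overlay of two planar maps. Each map has linear size, but the overlay can have
quadratically many vertices, so the task is to find the best vertex without generating
them all. The main examples are (i) the width of a point set in $\reals^3$, (ii) the
thinnest annulus that encloses a planar point set, and (iii) the longest segment in a
simple polygon.

The three problems have advanced together. They were solved in
$O^*(n^{8/5})$ time\footnote{%
  A bound $O^*(T)$ means $O(TN^\eps)$ for every fixed $\eps>0$, where $N$ is the input size.
  The algorithm and the constant may depend on $\eps$. As in the earlier works, we use the
  real RAM in which operations on semi-algebraic sets of constant complexity take constant
  time; see~\cite{BPR}.}
by Chazelle et al.~\cite{CEGS1} and by Agarwal, Sharir and Toledo~\cite{AST}, then in
$O^*(n^{17/11})$ expected time by Agarwal, Aronov and Sharir~\cite{AAS}, and then in
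$O^*(n^{3/2})$ expected time by Agarwal and Sharir~\cite{AS}. The last exponent reflects
the near-cubic bound on the complexity of a lower envelope of trivariate functions. As far
as we know, it has remained open whether it can be improved. We show that it can, in all
three cases.

\paragraph{Problem (i): Width and penetration depth.}
The width of a set in $\reals^3$ is the smallest distance between two parallel planes that
enclose it. Houle and Toussaint~\cite{HT} computed it in quadratic time, the expensive case
being that in which each plane touches an edge of the convex hull. A closely related
quantity is the \emph{penetration depth} of two intersecting convex polytopes, which is the
length of the shortest translation of one of them that makes their interiors disjoint.
In Section~\ref{sec:width} we prove:

\begin{theorem} \label{thm:width}
The width of a set of $n$ points in $\reals^3$ can be computed in $O^*(n^{4/3})$ expected
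time. The penetration depth of two convex polytopes in $\reals^3$, with $m$ and $n$
vertices, can be computed in $O^*(m^{2/3}n^{2/3}+m+n)$ expected time.
\end{theorem}

The previous bound for penetration depth, due to Agarwal et al.~\cite{AGHRS}, is
$O^*(m^{3/4}n^{3/4}+m+n)$.

\paragraph{Problem (ii): Minimum-width annulus.}
The width of an annulus is the difference between its two radii. The smallest width of an
annulus that contains a point set is a standard measure of how round the set is~\cite{EFNN}.
We regard a strip as an annulus with center at infinity.

\begin{theorem} \label{thm:annulus}
A minimum-width annulus that contains $n$ given points in the plane can be computed in
$O^*(n^{4/3})$ expected time.
\end{theorem}

\paragraph{Problem (iii): Biggest stick.}
The first subquadratic algorithm for this problem is due to Chazelle and Sharir~\cite{CS}.
We assume here that no three vertices of the polygon are collinear.

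\begin{theorem} \label{thm:stick}
A longest segment contained in a simple polygon with $n$ vertices can be computed in
$O^*(n^{4/3})$ expected time.
\end{theorem}

We do not know whether these bounds are optimal. In particular, the existence of
near-linear algorithms remains open.

\paragraph{The common core: Searching amid ordered surfaces.}
Let $k$ be a constant, and let $X,H:\reals^k\times\reals^2\to\reals$ be semi-algebraic
functions of constant complexity, not necessarily continuous. An \emph{object} is a point
$a\in\reals^k$, and it defines the trivariate function
\[
L_a(\omega,u) = H(a,\omega) - X(a,\omega)\,u , \qquad \omega\in\reals^2,\ u\in\reals .
\]
The graph of $L_a$ is a surface in $\reals^4$ that has one line over each \emph{base point}
$\omega$. We are given a list $A=(a_1,\ldots,a_n)$ of objects and a set $Q$ of $m$
\emph{queries}. A query is a point $q=(\omega,u,v)\in\reals^4$ whose base point satisfies
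\begin{equation} \label{eq:order}
X(a_1,\omega) < X(a_2,\omega) < \cdots < X(a_n,\omega) .
\end{equation}
We say that $q$ is \emph{above} $a$ if $v>L_a(\omega,u)$. We wish to find the queries that
are above at least one object.

A \emph{subproblem} consists of a sublist $A'$ of $A$ and a subset $Q'$ of $Q$. A family of
subproblems is \emph{complete} if, for every query $q$ that is above some object of $A$,
the family has a subproblem $(A',Q')$ such that $q\in Q'$ and $q$ is above some object of
$A'$. The two objects need not be the same.

\begin{theorem} \label{thm:main}
For any $1\le r\le n$ one can compute, in $O^*(nr+m)$ expected time, a complete family of
$O^*(r^2)$ subproblems, each with at most $n/r$ objects, whose query sets have total size
$O^*(m)$. In particular, the queries that are above some object can be found in
$O^*(n^2+m)$ expected time.
\end{theorem}

For comparison, the structures known for envelopes of general trivariate functions have
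size $O^*(n^3)$~\cite{AAS,AES}. The improvement is made possible by
condition~(\ref{eq:order}). In our applications it holds because the edges of a planar map
do not cross one another.

The scheme of the proof is that of Ezra and Sharir~\cite{ES4} for tetrahedra in $\reals^4$,
which has three-dimensional precursors in~\cite{AMS,ES3}. A polynomial of degree $D$ divides
$\reals^4$ into $O(D^4)$ cells, each met by the 2-faces of only $O(n/D^2)$ tetrahedra.
These \emph{narrow} tetrahedra are treated recursively, which leads to a near-quadratic
bound. The remaining, \emph{wide} tetrahedra are treated by a secondary partition, in lower
dimension and with a much larger parameter. Agarwal et al.~\cite{AAEKS} used cylindrical
decompositions to handle wide objects, and we do too. We add two ingredients. The first is
a way to supply unbounded surfaces with 2-faces, by a Ramsey argument in the spirit of
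Erd\H{o}s and Szekeres~\cite{ESz}. The second is Lemma~\ref{lem:wide}, which reduces the
wide objects to a planar problem. The reductions of problems (i)--(iii) to overlays are
taken from~\cite{CEGS1,AST,AS}.

The rest of the paper is arranged as follows. Section~\ref{sec:step} describes a single
recursive step. In Section~\ref{sec:trade} we iterate it to prove Theorem~\ref{thm:main},
and derive a general algorithm for optimizing over an overlay. Section~\ref{sec:width}
treats problem~(i), and Section~\ref{sec:plane} treats problems (ii) and~(iii).

%-------------------------------------------
\section{Searching amid Ordered Surfaces: \\ The Recursive Step}
\label{sec:step}

We use two known partition theorems. A set \emph{crosses} a cell if it meets the cell but
does not contain it. We write $Z(F)$ for the zero set of a polynomial $F$.

\begin{theorem}[Guth~\cite{Guth}; Agarwal et al.~\cite{AAEZ}] \label{thm:guth}
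Given $n$ semi-algebraic sets in $\reals^4$, each of constant complexity and of dimension
at most two, and an integer $D\ge1$, there is a nonzero polynomial $F$ of degree at most $D$
such that each of the $O(D^4)$ connected components of $\reals^4\setminus Z(F)$ meets
$O(n/D^2)$ of the sets. For constant $D$, such an $F$ can be computed in $O(n)$ expected time.
\end{theorem}

\begin{theorem}[Agarwal and Matou\v{s}ek~\cite{AM}, planar case] \label{thm:am}
For every $\beta$ there is an integer $c_\beta$ with the following property. Given a
multiset $Y$ of points in the plane and an integer $t\le|Y|$, one can partition $Y$ into at
most $2t$ classes of at most $2|Y|/t$ points each, and enclose each class in a
semi-algebraic cell of constant complexity, so that every semi-algebraic set of complexity
at most $\beta$ crosses at most $c_\beta\sqrt t$ of the cells. For constant $t$ this takes
$O(|Y|)$ time.
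\end{theorem}

When $|Y|<t$, we let each point be its own class and its own cell. No cell is then crossed
by any set. The goal of this section is the following lemma.

\begin{lemma} \label{lem:step}
There is a constant $C$, and for each integer $\rho\ge2$ a constant $C_\rho$, such that the
following holds for every integer $\rho_1\ge\rho$ and every $n\ge n_0(\rho,\rho_1)$. There is
a complete family that consists of at most $C\rho^2$ subproblems with at most $n/\rho$
objects each, and at most $C_\rho\,\rho_1^2$ subproblems with at most $n/\rho_1$ objects
each, and whose query sets have total size at most $Cm$. For constant $\rho$ and $\rho_1$,
it can be computed in $O(n+m)$ expected time.
\end{lemma}

In the size bounds of this section, constants hidden in $O(\cdot)$ depend only on the
complexity of $X$ and $H$. Those hidden in $O_\rho(\cdot)$ may also depend on $\rho$.
Neither depends on $\rho_1$.

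\paragraph{An outline of the analysis.}
We arrange almost all the objects in long groups. Over a typical base point, either all
the lines of a group appear on its lower envelope, or only the first and last lines matter.
In the former case the envelope is a convex chain. As the base point varies, each vertex of
the chain sweeps a two-dimensional set, and we partition $\reals^4$ with respect to these
sets. Over a fixed base point, a piece of a partition cell looks like a trapezoid with a
curved floor and ceiling. By~(\ref{eq:order}), only a small fraction of the chains have
slopes that match the slope of the floor or of the ceiling. Any other chain enters and
leaves the trapezoid at most once, so very few of its edges can matter to a query without
having a vertex in the cell. Which edges these are depends only on the base point, and we
find them with a planar partition.

%-------------------------------------------
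\subsection{Forming the chains} \label{sec:chains}

For objects $a,b$ with $X(a,\omega)<X(b,\omega)$, put
\[
U(a,b,\omega) = \frac{H(b,\omega)-H(a,\omega)}{X(b,\omega)-X(a,\omega)} .
\]
Then $L_a(\omega,u)\le L_b(\omega,u)$ if and only if $u\le U(a,b,\omega)$. For objects
$a,b,c$ that appear in this order in $A$, define
\[
K(a,b,c) = \bigl\{ \omega \mid X(a,\omega)<X(b,\omega)<X(c,\omega),\
U(a,b,\omega)<U(b,c,\omega) \bigr\} .
\]
This is a planar semi-algebraic set of complexity $O(1)$. If $\omega$
satisfies~(\ref{eq:order}) and is not in $K(a,b,c)$, then every $u$ satisfies
$u\le U(a,b,\omega)$ or $u\ge U(b,c,\omega)$, and therefore
\begin{equation} \label{eq:dom}
L_b(\omega,u) \ge \min\{L_a(\omega,u),\,L_c(\omega,u)\} \qquad\text{for all } u .
\end{equation}

Apply Theorem~\ref{thm:am}, with $t=\rho^2$, to the base points of the queries. We call the
resulting cells \emph{base cells}, and write $Q_\Delta$ for the class of queries assigned to
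the base cell $\Delta$. Color each triple $a,b,c$ by recording, for every base cell
$\Delta$, whether $K(a,b,c)$ contains $\Delta$, misses $\Delta$, or crosses $\Delta$. There
are at most $3^{2t}$ colors. Put $g=8\rho_1$. By Ramsey's theorem for triples, there is a
constant $R=R(\rho,\rho_1)$ such that any $R$ objects include $g$ objects all of whose
triples have the same color.

Split $A$ into $2\rho$ nonempty \emph{blocks} of consecutive objects, each of size at most
$n/\rho$. Within each block, as long as at least $R$ objects remain, take any $R$ of them,
find $g$ among them with the above property by exhaustive search, and remove these $g$
objects as a \emph{group}. This takes $O(n)$ time and leaves fewer than $2\rho R$ objects
ungrouped. A group inherits its order from $A$. Its first and last members are
\emph{extreme}, and its other members are \emph{interior}. The predecessor and successor of
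an interior object $b$ within its group are denoted by $b^-$ and $b^+$.

A group is \emph{convex}, \emph{redundant}, or \emph{mixed} at a base cell $\Delta$
according to whether the sets $K(a,b,c)$ of its triples all contain, all miss, or all cross
$\Delta$. Exactly one of these cases occurs. A group is mixed at only $O(\rho)$ base cells,
because any one of its sets $K(a,b,c)$ crosses each of them. We form two kinds of subproblems.

\medskip
\noindent{\bf (a)} One subproblem has all the queries, and all the extreme and ungrouped
objects. The number of these objects is at most $2n/g+2\rho R$, which is at most $n/\rho$
if $n_0$ is large enough.

\medskip
\noindent{\bf (b)} For each base cell $\Delta$, let $n_\Delta$ be the number of objects in
the groups that are mixed at $\Delta$. Divide these objects into at most
$\lceil 2\rho n_\Delta/n\rceil$ lists of size at most $n/\rho$, and pair each list with
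$Q_\Delta$. Since $\sum_\Delta n_\Delta=O(\rho n)$, we get $O(\rho^2)$ subproblems. Each
has at most $2m/\rho^2$ queries, for a total of $O(m)$. (If $m<t$ there are no mixed groups.)

\medskip
If a query of $Q_\Delta$ is above a member of a group that is redundant at $\Delta$, then,
by~(\ref{eq:dom}), it is above an extreme member of that group. Thus (a) and (b) account
for all the groups except those that are convex at $\Delta$.

Let $(b_1,\ldots,b_g)$ be a group that is convex at $\Delta$, and let $\omega$ be the base
point of a query of $Q_\Delta$. The numbers $u_i=U(b_i,b_{i+1},\omega)$, for $1\le i<g$,
are strictly increasing. Put $u_0=-\infty$ and $u_g=+\infty$. The envelope
$E(u)=\min_i L_{b_i}(\omega,u)$ then satisfies
\begin{equation} \label{eq:chain}
E(u)=L_{b_i}(\omega,u) \qquad\text{for } u_{i-1}\le u\le u_i .
\end{equation}
We call $p_i=(\omega,u_i,E(u_i))$, for $1\le i<g$, the \emph{vertices} of the group over
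$\omega$. The two vertices of an interior object $b=b_i$ are $p_{i-1}$ and $p_i$. They are
determined by $b^-$, $b$, $b^+$ and $\omega$, by formulas that do not depend on $g$.

%-------------------------------------------
\subsection{Handling the narrow objects}

For each interior object $b$, let
\[
V_b = \bigl\{ (\omega,u,L_b(\omega,u)) \mid X(b,\omega)<X(b^+,\omega),\ u=U(b,b^+,\omega) \bigr\} .
\]
This semi-algebraic set has complexity $O(1)$. It has at most one point over each $\omega$,
so its dimension is at most two. We apply Theorem~\ref{thm:guth} to the sets $V_b$, with
$D=\Theta(\sqrt\rho)$ chosen so that each component $\tau$ of $\reals^4\setminus Z(F)$ meets
at most $n/\rho$ of them. We call $b$ \emph{narrow} at $\tau$ if $V_b$ meets $\tau$, and
\emph{wide} at $\tau$ otherwise.

\medskip
\noindent{\bf (c)} For each $\tau$, pair the objects that are narrow at $\tau$ with the
queries in $\tau$. This gives $O(D^4)=O(\rho^2)$ subproblems, each with at most $n/\rho$
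objects, and with at most $m$ queries in total.

%-------------------------------------------
\subsection{Handling the wide objects} \label{sec:wide}

The construction that follows also covers the queries that lie on $Z(F)$.

Take a cylindrical algebraic decomposition of $\reals^4$, on each cell of which $F$ has
constant sign, with the coordinates ordered as $\omega_1,\omega_2,u,v$; see~\cite{BPR}. Each
cell $\sigma$ projects onto a cell $\sigma'$ of a cylindrical decomposition of the
$(\omega,u)$-space. Over $\sigma'$, the cell $\sigma$ is either a \emph{band}
$\varphi(\omega,u)<v<\psi(\omega,u)$, where possibly $\varphi=-\infty$ or $\psi=+\infty$, or
a \emph{section} $v=\varphi(\omega,u)$, in which case we put $\psi=\varphi$. We refer to the
finite functions among $\varphi,\psi$ as the \emph{sheets} of $\sigma$.

Let $\xi_j(\omega)=X(a,\omega)$, where $a$ is the first object of the $j$th block. A
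semi-algebraic function on an open subset of $\reals^3$ is differentiable outside a
semi-algebraic set of lower dimension, and its derivatives are semi-algebraic. We can
therefore refine the cylindrical decomposition of the $(\omega,u)$-space, and subdivide the
cells over it accordingly, to achieve the following. Whenever $\sigma'$ is three-dimensional
and $\theta$ is a sheet of $\sigma$, the derivative $\partial\theta/\partial u$ exists on
$\sigma'$, and each of the $2\rho$ functions $\partial\theta/\partial u+\xi_j$ has constant
sign on $\sigma'$. From now on $\sigma$ denotes a cell of the refined decomposition. There
are $O_\rho(1)$ such cells, each of complexity $O_\rho(1)$.

For a sheet $\theta$ over a three-dimensional $\sigma'$, let $j^*$ be the largest $j$ for
which $\partial\theta/\partial u+\xi_j<0$, or $0$ if there is none. If $j^*\ge1$, we call
block $j^*$ \emph{exceptional} for $\sigma$. Thus $\sigma$ has at most two exceptional
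blocks. If $\dim\sigma'\le2$ it has none.

\medskip
\noindent{\bf (d)} Pair each block with the queries in the cells for which it is
exceptional. This gives $2\rho$ subproblems, each with at most $n/\rho$ objects, and with at
most $2m$ queries in total.

\paragraph{Cells with a three-dimensional projection.}
Fix a cell $\sigma$ with $\dim\sigma'=3$. For a point $\omega$ in the planar projection of
$\sigma'$, the set $J=\{u'\mid(\omega,u')\in\sigma'\}$ is an open interval. We give each
point $p=(\omega,u',v')$ one of five \emph{labels}. It is \emph{left} if $u'\le\inf J$, and
\emph{right} if $u'\ge\sup J$. If $u'\in J$, then $p$ is
\begin{itemize}
\item \emph{high} if $v'\ge\psi(\omega,u')$;
\item \emph{inner} if $\sigma$ is a band and $p\in\sigma$;
\item \emph{low} otherwise, that is, if $v'\le\varphi(\omega,u')$ in the case of a band, and
if $v'<\varphi(\omega,u')$ in the case of a section.
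\end{itemize}
An interior object of a convex group is \emph{transitional} at $\omega$ if its two vertices
over $\omega$ have different labels. The next lemma is the heart of the analysis.

\begin{lemma} \label{lem:wide}
Let $q=(\omega,u,v)$ be a query of $Q_\Delta$ that lies in $\sigma$. Let $(b_1,\ldots,b_g)$
be a group that is convex at $\Delta$, and whose block is not exceptional for $\sigma$.
\begin{itemize}
\item[(i)] At most four members of the group are transitional at $\omega$.
\item[(ii)] If $q$ is above some member of the group, then it is above a member that is
extreme, or transitional at $\omega$, or narrow at a component $\tau$ of
$\reals^4\setminus Z(F)$ that contains $q$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
We omit $\omega$ from the notation, and regard all functions as functions on $J$. Let $j$ be
the index of the block of the group, and let $\theta$ be a sheet of $\sigma$, with its index
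$j^*\ne j$. The derivative of $\theta-L_{b_i}$ is $\partial\theta/\partial u+X(b_i)$. If
$j>j^*$, then~(\ref{eq:order}) gives $X(b_i)\ge\xi_j$, so this derivative is nonnegative on
$J$. If $j<j^*$, then $X(b_i)<\xi_{j^*}$, so it is negative on $J$. Hence:
\begin{itemize}
\item[$(*)$] For each sheet $\theta$, the functions $\theta-L_{b_1},\ldots,\theta-L_{b_g}$
are either all nondecreasing or all nonincreasing on $J$. The same then holds for their
maximum, which is $\theta-E$.
\end{itemize}

By $(*)$, the values of $u'$ for which the point $(u',E(u'))$ has a given label form an
interval. The label thus changes at most four times along $p_1,\ldots,p_{g-1}$, which
proves~(i).

For (ii), we have $v>E(u)$. Choose $i$ with $u_{i-1}\le u\le u_i$. By~(\ref{eq:chain}), $q$
is above $b_i$. We are done if $b_i$ is extreme or transitional, so assume that it is
interior and that $p_{i-1}$ and $p_i$ have the same label. This label is neither left nor
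right, because $u\in J$. It is not high either, because the monotonicity of $\psi-E$ would
then give $E(u)\ge\psi(u)\ge v$.

Suppose that the label is inner. Then $\sigma$ is a connected open set on which the nonzero
polynomial $F$ has constant sign, so it lies in one component $\tau$ of
$\reals^4\setminus Z(F)$. This component contains both $q$ and the point $p_i\in V_{b_i}$,
so $b_i$ is narrow at $\tau$.

Suppose finally that the label is low, so $\varphi$ is a sheet. Assume first that the
functions $\varphi-L_{b_h}$ are nondecreasing. Let $h\ge1$ be the smallest index for which
$p_h,p_{h+1},\ldots,p_{i-1}$ are all low. Then $b_h$ is extreme (if $h=1$) or transitional.
Since $u_h\in J$ and $u_h\le u$, we have
\[
v-L_{b_h}(u) \;\ge\; \varphi(u)-L_{b_h}(u) \;\ge\; \varphi(u_h)-L_{b_h}(u_h)
\;=\; \varphi(u_h)-E(u_h) \;\ge\; 0 .
\]
The first inequality is strict if $\sigma$ is a band, and the last is strict if $\sigma$ is
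a section. Hence $q$ is above $b_h$. If the functions are nonincreasing, let $h\le g-1$ be
the largest index for which $p_i,\ldots,p_h$ are all low. Then $b_{h+1}$ is extreme or
transitional, $u_h\ge u$, and the same inequalities hold with $b_{h+1}$ in place of $b_h$.
$\Box$

\paragraph{The reduction to the plane.}
Fix any cell $\sigma$ and any base cell $\Delta$, and put $Q'=Q_\Delta\cap\sigma$. Call a
group \emph{relevant} if it is convex at $\Delta$ and its block is not exceptional for
$\sigma$. We define a map $\pi:Q'\to\reals^2$, and a planar region $W_b$ for each interior
member $b$ of a relevant group.

If $\dim\sigma'=3$, let $\pi(q)$ be the base point of $q$. Let $W_b$ be the set of points
$\omega\in K(b^-,b,b^+)$, in the planar projection of $\sigma'$, over which the two vertices
of $b$ have different labels.

If $\dim\sigma'\le2$, then $\sigma'$, being a cylindrical cell, projects injectively into one
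of the three coordinate planes of the $(\omega,u)$-space. Let $\pi(q)$ be the image of
$(\omega,u)$ under this projection, and let $W_b$ be the image of
\[
\bigl\{ (\omega,u)\in\sigma' \mid \omega\in K(b^-,b,b^+),\ U(b^-,b,\omega)<u\le U(b,b^+,\omega) \bigr\} .
\]

In both cases $W_b$ has complexity $O_\rho(1)$, since its definition involves only $\sigma$
and three objects. The following properties hold for every $q\in Q'$. They follow from
Lemma~\ref{lem:wide} in the first case, and from~(\ref{eq:chain}) in the second.
\begin{itemize}
\item[(P1)] The point $\pi(q)$ lies in at most four regions of each relevant group, and thus
in at most $4n/g=n/(2\rho_1)$ regions in all.
\item[(P2)] If $q$ is above a member of a relevant group, then it is above a member $b$ that
is extreme, or is narrow at a component that contains $q$, or satisfies $\pi(q)\in W_b$.
\end{itemize}

Let $\beta=O_\rho(1)$ bound the complexity of the regions. Apply Theorem~\ref{thm:am} to the
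multiset $\pi(Q')$, with $t'=(c_\beta\rho_1)^2$. For each resulting cell $\kappa$, let
$n_\kappa$ be the number of regions that cross it. Then
\[
\sum_\kappa n_\kappa \le n\,c_\beta\sqrt{t'} = nt'/\rho_1 .
\]
Each $\kappa$ contains a point of $\pi(Q')$, so, by (P1), at most $n/(2\rho_1)$ regions
contain $\kappa$.

\medskip
\noindent{\bf (e)} For each $\kappa$, divide the objects whose regions meet $\kappa$ into at
most $2+2\rho_1n_\kappa/n$ lists of size at most $n/\rho_1$, and pair each list with the
queries in the class of $\kappa$. This gives at most $6t'$ subproblems. Their query sets
have total size at most $2|Q'|+2t'\cdot 2|Q'|/t'=6|Q'|$. (This also holds when $|Q'|<t'$,
since then every $n_\kappa$ is $0$.) There are $O_\rho(1)$ pairs $(\sigma,\Delta)$, and
their sets $Q'$ partition $Q$. In all, we thus get $O_\rho(\rho_1^2)$ subproblems, with at
most $6m$ queries in total.

\paragraph{Putting the pieces together.}
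The subproblems (a)--(e) obey the size bounds of Lemma~\ref{lem:step}. For constant $\rho$
and $\rho_1$, their construction makes a constant number of calls to
Theorems~\ref{thm:guth} and~\ref{thm:am}, and a constant number of semi-algebraic
operations for each object and each query. It therefore takes $O(n+m)$ expected time.

To verify completeness, let $q\in Q_\Delta\cap\sigma$ be above an object $a$. If $a$ is
ungrouped, or its group is redundant at $\Delta$, then (a) serves $q$. If the group is mixed
at $\Delta$, then (b) does. If the block of $a$ is exceptional for $\sigma$, then (d) does.
Otherwise the group is relevant, and by (P2) one of (a), (c), (e) serves $q$. This
establishes Lemma~\ref{lem:step}.
$\Box$

%-------------------------------------------
\section{A Tradeoff, and Optimization over an Overlay}
\label{sec:trade}

\paragraph{Unfolding the recursion.}
Fix $\eps>0$. Choose $\rho$ so that $C\le\rho^\eps/2$, and then $\rho_1\ge\rho$ so that
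$C_\rho\le\rho_1^\eps/2$. We apply Lemma~\ref{lem:step} recursively, which is legitimate
because subproblems inherit~(\ref{eq:order}). Each node of the recursion has a
\emph{nominal size} $\nu$ that bounds its number of objects. The root has $\nu=n$, and the
two kinds of children of a node have nominal sizes $\nu/\rho$ and $\nu/\rho_1$. A node is a
leaf if $\nu\le n/r$, or if it has fewer than $n_0$ objects. By the choice of parameters,
\[
C\rho^2\left(\frac{\nu}{\rho}\right)^{2+\eps} +
C_\rho\,\rho_1^2\left(\frac{\nu}{\rho_1}\right)^{2+\eps} \le \nu^{2+\eps} .
\]
Hence the sum of $\nu^{2+\eps}$ over the leaves, or over the nodes of any one level, is at
most $n^{2+\eps}$. Every node has $\nu\ge n/(r\rho_1)$. It follows that there are at most
$(r\rho_1)^{2+\eps}$ leaves, and that the nominal sizes on one level add up to at most
$n(r\rho_1)^{1+\eps}$.

The depth is at most $1+\log_\rho r$, and the total number of queries grows by a factor of
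at most $C\le\rho^\eps$ from one level to the next. Each level thus has $O(mr^\eps)$ queries,
and the whole construction takes $O^*(nr+m)$ expected time. We finish by splitting each leaf
with fewer than $n_0$ objects into subproblems with one object each. The leaves form a
complete family with the required sizes. For $r=n$, every subproblem has at most one
object, and we test its queries directly. This proves Theorem~\ref{thm:main}.
$\Box$

\medskip
\noindent{\bf Remark.}
The problem in Theorem~\ref{thm:main} includes Hopcroft's problem of detecting an incidence
between $m$ points and $n$ lines $\ell_1,\ldots,\ell_n$ in the plane. Take $X(a_i,\omega)=i$,
let $H(a_i,\omega)$ be $0$ for $\omega\in\ell_i$ and $1$ otherwise, and query with
$(\omega,0,1/2)$. Our bound $O^*(n^2+m)$ matches, up to the hidden factor, the one obtained
in this special case by constructing the arrangement of the lines.

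\paragraph{Grids.}
From now on the objects are nonvertical, relatively open segments in the $xy$-plane,
possibly unbounded, each carrying a constant number of additional real parameters. Two
segments \emph{cross} if they have exactly one common point, and we then write $x(a,b)$ for
its $x$-coordinate. We write $\omega_b\in\reals^2$ for the slope and intercept of the line
that supports $b$.

A \emph{grid} is a pair $(A,B)$ of lists of segments such that every $a\in A$ crosses every
$b\in B$, and $x(a,b)$ is strictly increasing along $A$ for each fixed $b$, and along $B$ for
each fixed $a$. Sublists of a grid again form a grid. Let $f$ be a real function on crossing
pairs that can be evaluated in constant time. We call $f$ \emph{linearizable} if, given a
grid $(A,B)$ and a number $\delta$, we can find in linear time numbers $u_b,v_b$, for
$b\in B$, and a semi-algebraic function $H$ of constant complexity, such that
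\begin{equation} \label{eq:lin}
f(a,b)<\delta \quad\Longleftrightarrow\quad v_b+u_b\,x(a,b) > H(a,\omega_b)
\qquad (a\in A,\ b\in B),
\end{equation}
and if we can do the same with the roles of $A$ and $B$ exchanged.

\begin{lemma} \label{lem:grid}
The minimum of a linearizable function on a grid with $|A|=n$ and $|B|=m$ can be found in
$O^*(m^{2/3}n^{2/3}+m+n)$ expected time.
\end{lemma}

\noindent{\bf Proof.}
We first decide whether $f(a,b)<\delta$ for some pair. Let $X(a,\omega)$ be the
$x$-coordinate of the point where the line of $a$ meets the line $\omega$, or $0$ if they
are parallel. Map each $b\in B$ to the query $(\omega_b,u_b,v_b)$.
Condition~(\ref{eq:order}) holds because $(A,B)$ is a grid, and~(\ref{eq:lin}) says that
$f(a,b)<\delta$ exactly when this query is above $a$. By Theorem~\ref{thm:main}, the decision
takes $O^*(n^2+m)$ expected time. Exchanging the roles, it can also be made in $O^*(m^2+n)$
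expected time. This suffices if $m\ge n^2$ or $n\ge m^2$.

Otherwise we combine the two directions in the usual primal-dual manner. Put
$r=m^{2/3}/n^{1/3}$, so that $1\le r\le n$, $m/r^2\ge1$, and $(m/r^2)^2=n/r$. Apply
Theorem~\ref{thm:main} with this $r$, and split each query set into parts of size at most
$\lceil m/r^2\rceil$. We obtain $O^*(r^2)$ grids. We solve each of them with the roles
exchanged, in $O^*((m/r^2)^2+n/r)=O^*(n/r)$ expected time. The total cost is
$O^*(nr+m)=O^*(m^{2/3}n^{2/3}+m)$.

To pass to optimization we use a lemma of Chan~\cite{Chan}. Suppose that, for an instance of
size $s$, we can in time $T(s)$ decide whether its value is smaller than a given number, and
also express this value as the minimum of the values of $O(1)$ instances of size at most
$\alpha s$, for a constant $\alpha<1$. If $T(s)/s^\gamma$ is increasing for some $\gamma>0$,
then the value can be computed in $O(T(s))$ expected time. Here we take
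$s=m^{2/3}n^{2/3}+m+n$ and $T(s)=O(s^{1+\eps})$. Halving each list that has more than one
element gives at most four grids, each of size at most $4s/5$ once $s$ exceeds a constant.
$\Box$

\paragraph{From maps to grids.}
The next theorem is the form in which we apply the result.

\begin{theorem} \label{thm:overlay}
Suppose we are given $n$ pairwise disjoint red segments, $m$ pairwise disjoint blue segments,
and a linearizable function $f$ on the red-blue crossing pairs. Then a pair that minimizes
$f$ can be found in $O^*(m^{2/3}n^{2/3}+m+n)$ expected time.
\end{theorem}

\noindent{\bf Proof.}
We use the hereditary segment tree of Chazelle et al.~\cite{CEGS2}, and check that it produces
grids. Put $N=m+n$. Build a segment tree on the $x$-coordinates of the endpoints. Its
elementary intervals are these coordinates and the open intervals into which they divide the
$x$-axis, and each node corresponds to a vertical slab. A segment is \emph{long} at a node if it
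spans the slab of the node but not that of its parent. It is \emph{short} if it meets the slab
without spanning it. Each segment is long or short at $O(\log N)$ nodes. For any crossing,
consider the highest node whose slab contains it and is spanned by one of the two segments.
There one segment is long, and the other is long or short.

At each node, sort the long red segments from bottom to top. Within the slab, a long or short
blue segment crosses a contiguous range of them. Using a balanced tree on the sorted list, we
express this range as a union of $O(\log N)$ canonical sublists. For a canonical sublist $A$,
a blue segment assigned to it, traced from left to right, crosses the members of $A$ either
from bottom to top or from top to bottom. Split these blue segments into two sets
accordingly, and reverse $A$ for the second set. Then $x(a,b)$ increases along $A$. Moreover,
two blue segments in the same set have the same left-to-right order on all members of $A$.
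Otherwise their portions in the trapezoid between two members of $A$ would intersect. Sorting
each set in this order therefore gives a grid. We repeat this with the colors exchanged.

In $O^*(N)$ time we obtain grids that cover all the crossings. If the $i$th grid has $n_i$
red and $m_i$ blue segments, then $\sum n_i=O(n\log^2N)$ and $\sum m_i=O(m\log^2N)$. The
theorem follows from Lemma~\ref{lem:grid}, since
$\sum (m_in_i)^{2/3}\le(\sum m_i)^{2/3}(\sum n_i)^{2/3}$.
$\Box$

%-------------------------------------------
\section{Width and Penetration Depth in $\reals^3$}
\label{sec:width}

Let $P_1$ and $P_2$ be intersecting convex polytopes in $\reals^3$, with $n$ and $m$ vertices.
For a direction $w$, put
\[
h_1(w)=\max_{p\in P_1}\langle p,w\rangle , \qquad h_2(w)=\max_{p\in P_2}\langle p,-w\rangle .
\]
The penetration depth is the minimum of $(h_1(w)+h_2(w))/\|w\|$ over $w\ne0$, and the numerator
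is nonnegative. The width of a point set is the same minimum when both polytopes are its convex
hull, which can be computed in $O(n\log n)$ time.

We may restrict $w$ to the boundary of the cube $[-1,1]^3$, and treat the six facets
separately. Consider the square of directions $w=(x,y,1)$. On it, $h_1$ and $h_2$ are convex
and piecewise linear. Their pieces form a red map of size $O(n)$ and a blue map of size $O(m)$,
which are read off from the normal fans of the polytopes. Rotate the $xy$-frame so that no edge
is vertical. On each face of the overlay, which is a convex polygon, $h_1+h_2$ is affine. Hence,
for every $\delta\ge0$, the part of the face on which $h_1+h_2\ge\delta\|w\|$ is convex. It
follows that the minimum is attained at a vertex of the overlay.

The $O(m+n)$ vertices of the two maps are examined by point location, in
$O((m+n)\log(m+n))$ time. Every other vertex of the overlay is a crossing of a red edge $a$ and
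a blue edge $b$. Let $f(a,b)$ be the value of the objective there. We store with each edge the
affine function of $x$ that equals $h_1$, or $h_2$, along it. Write $h_2=-(v_b+u_bx)$ along $b$.
At the crossing point $(x,y)$ we then have
\[
f(a,b)<\delta \quad\Longleftrightarrow\quad
v_b+u_bx \;>\; h_1(x,y,1)-\delta\sqrt{1+x^2+y^2} .
\]
The crossing point, and the value of $h_1$ there, are rational functions of $a$ and $\omega_b$.
The right-hand side is therefore a function $H(a,\omega_b)$ as required in~(\ref{eq:lin}). (Here
and below we set $H=0$ wherever its formula is undefined.) The two colors play symmetric roles,
so $f$ is linearizable. Theorem~\ref{thm:overlay} now yields Theorem~\ref{thm:width}.
$\Box$

%-------------------------------------------
\section{Minimum-Width Annulus and Biggest Stick in the Plane}
\label{sec:plane}

\paragraph{Minimum-width annulus.}
For a point $z$, let $d_1(z)$ and $d_2(z)$ be its distances to the nearest and to the farthest
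input point. We wish to minimize $d_2-d_1$. It is known that the optimum is attained by a strip,
or at a vertex of the nearest-point or the farthest-point Voronoi diagram, or at a crossing of an
edge of one diagram with an edge of the other~\cite{EFNN,AST,AS}. All the candidates except the
crossings can be examined in $O(n\log n)$ time.

Rotate the frame so that no edge is vertical, and store with each edge one of its two defining
sites. Let $f$ be the value of $d_2-d_1$ at a crossing. Along a line $y=\alpha x+\beta$, the
squared distance to a fixed site is $(1+\alpha^2)x^2$ plus an affine function of $x$. Put
$S(t)=t|t|$. This function is strictly increasing, and equals $t^2$ for $t\ge0$.

If $b$ is an edge of the nearest-point diagram, with $\omega_b=(\alpha,\beta)$, write
$d_1^2=(1+\alpha^2)x^2+v_b+u_bx$ along $b$. At its crossing with an edge $a$ of the other diagram,
\[
d_2-d_1<\delta \quad\Longleftrightarrow\quad v_b+u_bx \;>\; S(d_2-\delta)-(1+\alpha^2)x^2 .
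\]
If $b$ is an edge of the farthest-point diagram, write $d_2^2=(1+\alpha^2)x^2-v_b-u_bx$ along
$b$. Then
\[
d_2-d_1<\delta \quad\Longleftrightarrow\quad v_b+u_bx \;>\; (1+\alpha^2)x^2-S(d_1+\delta) .
\]
In both cases the right-hand side depends only on $\omega_b$, the line of $a$, and the site
stored with $a$. Hence $f$ is linearizable, and Theorem~\ref{thm:annulus} follows from
Theorem~\ref{thm:overlay}.
$\Box$

\paragraph{Biggest stick.}
We recall the reduction of~\cite{CS,AST,AS}. Split the polygon by a diagonal $e$ into two
subpolygons with at most $2n/3+O(1)$ vertices each, and treat them recursively. It remains to
find the longest stick that crosses $e$. Use coordinates $(z_1,z_2)$ in which $e$ lies on the
$z_2$-axis, and represent a line $z_2=xz_1+y$ that meets $e$ by the point $(x,y)$. Each
subpolygon defines a map with $O(n)$ straight edges in the $xy$-plane, according to the side of
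the polygon at which the line, followed from $e$, leaves the subpolygon~\cite{CG}. An edge of such
a map consists of lines through one vertex $w$ of the polygon. The corresponding sticks either all
end at $w$, or all pass $w$ and end on one fixed side of the polygon. A longest stick across $e$
corresponds to a vertex of one of the two maps, or to a crossing of their edges. Constructing the
maps and examining their vertices takes $O^*(n)$ time.

We separate the edges of each map into the two kinds just described, and treat the four
combinations of kinds one at a time. Let $f(a,b)$ be minus the length of the stick at the crossing
$(x,y)$ of $a$ and $b$. Suppose that $b$ belongs to the map of the subpolygon entered by moving
to the right from $e$. Its vertex $w=(w_1,w_2)$ is determined by $\omega_b$, since $b$ lies on the
line $y=w_2-w_1x$. Let the endpoints of the stick have $z_1$-coordinates $-\zeta_a$ and $\zeta_b$.
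Its length is $(\zeta_a+\zeta_b)\sqrt{1+x^2}$, so
\[
f(a,b)<\delta \quad\Longleftrightarrow\quad \zeta_b-w_1>\eta,
\qquad\text{where}\quad \eta=\frac{-\delta}{\sqrt{1+x^2}}-\zeta_a-w_1 .
\]
The quantity $\eta$ is a semi-algebraic function of $a$ and $\omega_b$.

If the sticks of $b$ end at $w$, then $\zeta_b=w_1$, and~(\ref{eq:lin}) holds with $u_b=v_b=0$ and
$H=\eta$. Otherwise they end on a line that avoids $w$, which we write as
$\alpha(z_1-w_1)+\beta(z_2-w_2)=1$. Then $\alpha+\beta x=1/(\zeta_b-w_1)>0$. Let $M$ exceed all the
values of $\alpha+\beta x$ at the crossings of the given grid. We can find $M$ in linear time,
because for each $b$ the largest value occurs at the first or the last member of $A$.
Now~(\ref{eq:lin}) holds with
\[
v_b=-\alpha,\qquad u_b=-\beta,\qquad
H=\begin{cases} -1/\eta & \text{if } \eta>0 , \\ -M & \text{if } \eta\le0 . \end{cases}
\]
Reflection in the $z_2$-axis replaces $x$ by $-x$, and gives the same conclusion for the other map.
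Thus $f$ is linearizable, and by Theorem~\ref{thm:overlay} the longest stick across $e$ is found in
$O^*(n^{4/3})$ expected time. Since the split is balanced, the whole recursion obeys the same bound.
This establishes Theorem~\ref{thm:stick}.
$\Box$

\end{document}
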